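\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Fact}{Fact}
\newtheorem{Definition}{Definition}

\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\pf}{\noindent\emph{Proof :} }

\title{{\bf A Sharp Growth Condition for Endogeny\\ of the Logistic Recursion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandyopadhyay proved that the invariant \emph{recursive tree process} (RTP)
of the Logistic recursive distributional equation is \emph{endogenous}.
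We drop invariance and let every vertex have its own law. For a
non-decreasing sequence $L_n\ge1$, we prove that all RTPs whose $n$-th
generation has size $O(L_n)$ are endogenous if and only if
$\sum_nL_n^{-3}=\infty$. In particular, every RTP with tight marginals is
endogenous, and the Logistic recursion has non-endogenous solutions growing
only slightly faster than $n^{1/3}$. The positive half comes from a
quantitative form of \emph{bivariate uniqueness}.
\end{abstract}

\section{Introduction and the Main Result}

A \emph{recursive distributional equation} (RDE) asks for a law that is
preserved by a given random function of independent samples; see the survey
\cite{AlBa05}. This article concerns the \emph{Logistic RDE}
\begin{equation}\label{RDE}
X\ed\min_{j\ge1}(\xi_j-X_j).
\end{equation}
Here $\xi_1<\xi_2<\cdots$ is a Poisson process of rate $1$ on $(0,\infty)$,
and the $X_j$ are independent copies of $X$, independent of that process.
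Its only solution is the Logistic law $\bP(X\le x)=1/(1+e^{-x})$ \cite{Al01}.

Applications need the equation to hold pathwise on a tree. Let $\VV$ be the
tree of finite words in the positive integers, with root $\emptyset$, and
write $|v|$ for the length of $v$. To each $v$ attach an independent copy
$\Xi_v=(\xi_{vj})_{j\ge1}$ of the Poisson process, listed in increasing order.
These are the \emph{innovations}. Put $\Xi=(\Xi_v)_{v\in\VV}$,
$\GG=\sigma(\Xi)$ and $\GG_n=\sigma(\Xi_v:|v|<n)$.

\begin{Definition}
A \emph{recursive tree process} (RTP) is a family $(X_v)_{v\in\VV}$ of real
random variables such that
\begin{itemize}
\item[(i)] $X_v=\inf_{j\ge1}(\xi_{vj}-X_{vj})$ almost surely, for every $v$;
\item[(ii)] for every $n$, the variables $X_v$, $|v|=n$, and the
$\sigma$-algebra $\GG_n$ are mutually independent.
\end{itemize}
It is \emph{invariant} if all $X_v$ have the same law. It is
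\emph{endogenous} if $X_\emptyset$ is almost surely equal to a
$\GG$-measurable random variable.
\end{Definition}

In \cite{AlBa05} the law of $X_v$ may depend on $|v|$. Here it may depend on
$v$ itself. By \eqref{RDE} the invariant RTP is unique in law and has Logistic
marginals; we denote it by $X^*$. Bandyopadhyay's theorem \cite{Ba04} says that
$X^*$ is endogenous.

\subsection{Main Result}

We show that the only restriction needed is on how fast the variables grow
with the generation, and we find the exact rate.

\begin{Theorem}\label{main}
Let $1\le L_0\le L_1\le\cdots$.
\begin{itemize}
\item[(a)] If $\sum_nL_n^{-3}=\infty$, then every RTP satisfying
\begin{equation}\label{growth}
\bP(X_v\ge-L_{|v|})\ge\tfrac12\qquad\forall\ v\in\VV
\end{equation}
is endogenous.
\item[(b)] If $\sum_nL_n^{-3}<\infty$, then there are a constant $C$ and a
non-endogenous RTP with $\bE|X_v|\le CL_{|v|}$ for all $v\in\VV$.
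\end{itemize}
\end{Theorem}

Multiplying $(L_n)$ by a constant does not affect the series. By Markov's
inequality, therefore, \emph{all RTPs with $\bE|X_v|=O(L_{|v|})$ are
endogenous if and only if $\sum_nL_n^{-3}=\infty$}. For example, growth
$(n\log n)^{1/3}$ forces endogeny, while growth $n^{1/3}(\log n)^{1/3+\delta}$
does not, for any $\delta>0$. Constant $L_n$ covers every RTP with tight
marginals, and the theorem of \cite{Ba04} is one instance of this case.

\subsection{Outline of Rest of the Paper}

Section \ref{S2} describes earlier work, and Section \ref{S3} relates endogeny
to couplings of two solutions. Section \ref{S4} proves a quantitative
bivariate uniqueness theorem. Section \ref{S5} deduces Theorem \ref{main}(a)
and constructs the process of Theorem \ref{main}(b). Section \ref{S6} contains
some remarks, and the appendix collects three standard facts.

\section{Background and Motivation}\label{S2}

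Aldous \cite{Al01} used $X^*$ to build the optimal matching on the Poisson
weighted infinite tree, and so obtained the $\zeta(2)$ limit in the random
assignment problem. He asked whether $X^*$ is determined by the edge weights.
Aldous and Bandyopadhyay \cite{AlBa05} reduced questions of this kind to
bivariate uniqueness, and Bandyopadhyay \cite{Ba04} verified that property by
solving an integral equation built from the Logistic distribution function.

The closest later result is due to Salez and Shah \cite{SaSh09}. They start the
recursion from i.i.d.\ values with integrable positive part at depth $n$. As
$n\to\infty$ along a fixed parity, the root value converges to $X^*_\emptyset$
plus a constant. Their proof shows that the laws approach a shifted Logistic
law, and then applies \cite{Ba04}. Related equations are treated in
\cite{Wa12,Sa15} (other intensities), \cite{Kh14} (the travelling salesman
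problem and factors) and \cite{KaLi26} (Galton--Watson trees). General criteria
for endogeny of invariant processes appear in \cite{War05,MSS18}. In all these
works the variables in one generation share a law, so that one can iterate a
single map on distribution functions. No such map is available here. Even the
Poisson formula for the law of a minimum is lost, because the law of $X_{vj}$
depends on the rank $j$.

After a change of sign, (i) computes the value of a two-player game, a point of
view due to W\"astlund \cite{Wa12}. Min-max games on trees go back to Pearl
\cite{Pe80}, and their endogeny is studied in \cite{MaSt18,ARS26}.
Non-endogeny is known for other recursions, notably frozen percolation
\cite{RST19}. We know of no earlier non-endogenous RTP for the Logistic
recursion.

Our proofs borrow several ideas. Part (a) follows a path of disagreement
between two solutions, as in \cite{BM94}. It counts pivotal vertices in the
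spirit of Russo's formula and of the linearization in \cite{War05}, and it uses
a slow deformation of the weights of Mermin--Wagner type. Part (b) uses the
amplification by AND--OR formulas of Moore and Shannon \cite{MS56} and Valiant
\cite{Va84}.

\section{Review of Bivariate Uniqueness and Endogeny}\label{S3}

Theorem 11 of \cite{AlBa05} is stated for invariant processes. We need only the
following elementary version of it, which does not use invariance.

\begin{Lemma}\label{criterion}
Let $X$ be an RTP.
\begin{itemize}
\item[(a)] Let $X^{(n)}_\emptyset$ be computed from (i) after replacing
$(X_w)_{|w|=n}$ by an independent copy. If
$\bE|X_\emptyset-X^{(n)}_\emptyset|\to0$, then $X$ is endogenous.
\item[(b)] If $(\Xi,X')\ed(\Xi,X)$ for some $X'$ on the same probability space
with $\bP(X'_\emptyset\ne X_\emptyset)>0$, then $X$ is not endogenous.
\end{itemize}
\end{Lemma}

\pf (a) Given $\GG_n$, the variables $X_\emptyset$ and $X^{(n)}_\emptyset$ are
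i.i.d. So for $h=\arctan$,
\[
\bE\big|h(X_\emptyset)-\bE[h(X_\emptyset)\mid\GG_n]\big|
\le\bE|X_\emptyset-X^{(n)}_\emptyset|\to0 .
\]
(b) If $X_\emptyset=g(\Xi)$ almost surely, then also $X'_\emptyset=g(\Xi)$
almost surely. \qed

\section{Bivariate Uniqueness without Invariance}\label{S4}

\begin{Theorem}\label{bivariate}
There is an absolute constant $C$ with the following property. Let
$1\le L_0\le L_1\le\cdots$, let $X$ be an RTP satisfying \eqref{growth}, and
suppose that $\sum_{k<n}L_k^{-3}\ge C$. For $|w|=n$ let $X'_w\ed X_w$, with the
pairs $(X_w,X'_w)$ and $\GG_n$ mutually independent. Define $X'_v$ for $|v|<n$
by (i). Then
\[
\bE|X_\emptyset-X'_\emptyset|\le C\Big(\sum_{k<n}L_k^{-3}\Big)^{-1}.
\]
\end{Theorem}

\subsection{Proof of Theorem \ref{bivariate}}

Note that $X'_v\ed X_v$ for all $|v|\le n$. For such $v$ and $t\in[0,1]$ put
\[
F_v(y)=\bP(X_v\le y),\qquad D_v(y)=\bP(X_v\le y<X'_v),\qquad F^t_v=F_v-tD_v .
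\]
Then $F_v^1$ is the distribution function of $X_v\vee X'_v$, and $F^t_v$ is a
mixture of $F_v$ and $F_v^1$. Since the marginals agree, we also have
$D_v(y)=\bP(X'_v\le y<X_v)$. Hence
$\bE|X_\emptyset-X'_\emptyset|=2\int D_\emptyset$.

We record two bounds. If $X_v>L_{|v|+1}+x$, then $X_{vj}<-L_{|v|+1}$ whenever
$\xi_{vj}\le x$. So \eqref{growth} gives
\begin{equation}\label{tail}
\bP(X_v>L_{|v|+1}+x)\le e^{-x/2},\qquad x\ge0 .
\end{equation}
Next, $X_v$ is the sum of the exponential variable $\xi_{v1}$ and an
independent variable. It therefore has a density $f_v$ such that $e^yf_v(y)$ is
non-decreasing. Consequently
\begin{equation}\label{incr}
F^t_v(y)-F^t_v(y-\eps)\le2\big(F_v(y)-F_v(y-\eps)\big)\le2(e^\eps-1)f_v(y).
\end{equation}

For $|v|<n$ and $x\in\mathbb R$ write $p_i=\xi_{vi}-x$. For a family $g=(g_u)$
of non-negative functions define
\begin{align*}
(\KK g)_v(x)&=\bE\sum_jg_{vj}(p_j)\int_0^1\prod_{i\ne j}F^t_{vi}(p_i)\,dt,\\
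\tau_v(x)&=\bE\sum_j\sum_{i\ne j}D_{vj}(p_j)f_{vi}(p_i)
\int_0^1\prod_{l\ne i,j}F^t_{vl}(p_l)\,dt .
\end{align*}

\begin{Lemma}\label{linear}
For $|v|<n$ we have $D_v=(\KK D)_v$, and $f_v\ge(\KK f)_v+\frac12\tau_v$
almost everywhere.
\end{Lemma}

\pf By \eqref{tail}, $\sum_i(1-F^1_{vi}(p_i))<\infty$ almost surely, so the
products below may be differentiated in $t$. We omit the index $v$ and the
arguments $p_i$. First,
\[
D_v(x)=\bP(X_v>x)-\bP(X_v>x,X'_v>x)=\bE\Big[\prod_iF_i-\prod_iF^1_i\Big]
=(\KK D)_v(x).
\]
The events that the infimum in (i) is attained only at $j$ are disjoint. Thus
$f_v(x)\ge\bE\sum_jf_j\prod_{i\ne j}F_i$ for almost every $x$. Finally,
\begin{align*}
\prod_{i\ne j}F_i-\int_0^1\prod_{i\ne j}F^t_i\,dt
&=\sum_{i\ne j}D_i\int_0^1(1-t)\prod_{l\ne i,j}F^t_l\,dt\\
&\ge\frac12\sum_{i\ne j}D_i\int_0^1\prod_{l\ne i,j}F^t_l\,dt,
\end{align*}
because $1-t$ and the product are both non-increasing in $t$. Multiply by
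$f_j$, sum over $j$, and exchange the names of $i$ and $j$. \qed

The identity $D=\KK D$ defines a random path of disagreement. We may assume
that $m:=\int_{-R}^RD_\emptyset>0$ for large $R$, and we fix such an $R$.
Consider the following reference measure.
\begin{itemize}
\item The initial threshold $y_0$ has Lebesgue measure on $[-R,R]$.
\item For each level $0\le k<n$, independently, a label $J_k\ge1$ has counting
measure, $t_k$ is uniform on $[0,1]$, and $(\xi^k_i)_{i\ge1}$ is a Poisson
process of rate $1$. Let $v_k$ be the word $J_0\cdots J_{k-1}$.
\item Given all these, the variables $W^k_i$, $i\ne J_k$, are independent, with
distribution functions $F^{t_k}_{v_ki}$.
\end{itemize}
Define \emph{positions}, \emph{thresholds} and \emph{slacks} by
\[
p^k_i=\xi^k_i-y_k,\qquad y_{k+1}=p^k_{J_k},\qquad
s_k=\min_{i\ne J_k}(p^k_i-W^k_i).
\]
The minimum is attained by \eqref{tail}. We call the indices $i\ne J_k$ the
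\emph{siblings} at level $k$. Let $\bQ$ have density
\begin{equation}\label{Q}
m^{-1}D_{v_n}(y_n)\prod_{k<n}{\bf1}\{s_k>0\}
\end{equation}
with respect to the reference measure. Its total mass is
$m^{-1}\int_{-R}^R(\KK^nD)_\emptyset=1$.

\begin{Lemma}\label{ties}
For every $\eps>0$, \ $\sum_{k<n}\bQ(s_k\le\eps)\le4(e^\eps-1)/m$.
\end{Lemma}

\pf Integrating out the levels after $k$ replaces $D_{v_n}(y_n)$ by
$D_{v_{k+1}}(y_{k+1})$. If $0<s_k\le\eps$, then some sibling has
$p^k_i-\eps\le W^k_i<p^k_i$. A union bound and \eqref{incr} give
\[
\bQ(s_k\le\eps)\le\frac{2(e^\eps-1)}m\int(\KK^k\tau)_\emptyset .
\]
Iterating Lemma \ref{linear} yields
$\sum_{k<n}(\KK^k\tau)_\emptyset\le2f_\emptyset$ almost everywhere, and
$\int f_\emptyset=1$. \qed

So the path can have only a limited number of near ties. The next proposition,
proved in Section \ref{S42}, shows that \eqref{growth} forces near ties to
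occur.

\begin{Proposition}\label{pressure}
Let $L$ be a positive integer, $M=40L$ and $N=2560M^2$. Suppose that
$0\le a\le n-2-4N$ and $L_{a+4N}\le L$. Then
\[
\liminf_{\eps\downarrow0}\frac1\eps\sum_{k=a}^{a+4N}\bQ(s_k\le\eps)
\ge\frac1{2400L}.
\]
\end{Proposition}

We have $4N+1\le C_1L^2$ for an absolute constant $C_1$. For $j\ge0$ the set
$I_j=\{k\le n-2:2^{j-1}<L_k\le2^j\}$ is an interval. It contains at least
$|I_j|/(C_14^j)-1$ disjoint ranges to which Proposition \ref{pressure} applies
with $L=2^j$. Together with Lemma \ref{ties} this gives
\[
\frac4m\ge\frac1{2400}\sum_{j\ge0}\Big(\frac{|I_j|}{C_18^j}-\frac1{2^j}\Big)
\ge\frac1{2400}\Big(\frac1{8C_1}\sum_{k\le n-2}L_k^{-3}-2\Big).
\]
As $R\to\infty$, $2m$ increases to $\bE|X_\emptyset-X'_\emptyset|$. This proves
Theorem \ref{bivariate}. \qed

\subsection{Some Technical Details}\label{S42}

We first show that among any three consecutive slacks, one is likely to be
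$O(L)$. Some care is needed, since nothing is known about the law of the labels
under $\bQ$.

\begin{Lemma}\label{slack}
If $k+2<n$ and $L\ge L_{k+4}$, then
$\bQ\big(\min(s_k,s_{k+1},s_{k+2})\le40L\big)\ge1/5$.
\end{Lemma}

\pf Let $E$ be the event that all three slacks exceed $40L$. Let $B$ be the
event that no sibling at these three levels has position in $(10L,30L]$.

Given everything except the $W$'s, these are independent under $\bQ$, and each
has its reference law conditioned to lie below the corresponding position. By
\eqref{growth} and \eqref{tail}, the reference laws at the three levels give
mass at least $\frac12-2e^{-9/2}>\frac14$ to $[-L,10L]$. So a sibling with
position in $(10L,30L]$ produces a slack of at most $31L$ with conditional
probability at least $\frac14$. Hence $\bQ(E\setminus B)\le\frac34$.

On $E\cap B$ we shorten one or two of the gaps $\xi^d_i-\xi^d_{i-1}$ by $5L$,
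where $\xi^d_0=0$, and keep all other gaps and variables fixed. The gaps are
independent exponentials under the reference measure, so each shortening
multiplies their density by $e^{5L}$. In both cases below the map is injective,
leaves $y_n$ unchanged, and lowers no position by more than $5L$. It therefore
preserves \eqref{Q}.

\emph{Case 1: $y_{d+1}\le20L$ for a given $d\in\{k,k+1,k+2\}$.} Let $i$ be the
first index with $p^d_i>20L$. Then $i>J_d$ and $p^d_i>30L$. Shorten the gap
ending at $i$. No threshold changes, and $i$ is still the first index with
position beyond $20L$, which shows injectivity. For each $d$, this case has
probability at most $e^{-5L}$.

\emph{Case 2: $y_{k+1},y_{k+2},y_{k+3}>20L$.} At each level
$d\in\{k+1,k+2\}$ the positions start from $-y_d<0$, and none lies in
$(10L,20L]$. The first index $i_d$ with position beyond $10L$ satisfies
$i_d\le J_d$, and it ends a gap longer than $10L$. Shorten both gaps. Then
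$y_{k+2}$ drops by $5L$ and the other thresholds are unchanged. At level $k+1$
the positions from $i_{k+1}$ onwards drop by $5L$. At level $k+2$ the positions
before $i_{k+2}$ rise by $5L$ and the others are unchanged. In the image, $i_d$
is the first index with position beyond $15L$, which shows injectivity. This
case has probability at most $e^{-10L}$.

Altogether $\bQ(E)\le\frac34+3e^{-5}+e^{-10}<\frac45$. \qed

\noindent\emph{Proof of Proposition \ref{pressure} :}
Put $e_k=\xi^k_1$ and $z_k=y_k-e_k$. Condition on $y_0$, the labels, the $t_k$,
the $W$'s and all the differences $\xi^k_i-\xi^k_1$. Then, for constants $c_k$
and $\eta_k$,
\begin{equation}\label{zrec}
s_k=c_k-z_k,\qquad y_{k+1}=\eta_k-z_k,\qquad e_{k+1}=\eta_k-z_k-z_{k+1}.
\end{equation}
The conditional density of $(e_k)$ is proportional to
$e^{-\sum e_k}D_{v_n}(y_n)$ on the set where all $e_k$ and all $s_k$ are
positive. Let
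\[
A=\{a,a+2,\dots,a+2N-2\},\qquad A'=A+2N+2,
\]
and put $u=\sum_{k\in A}e_k$ and $u'=\sum_{k\in A'}e_k$.

\emph{Step 1: $u$ and $u'$ are rarely small.} Given $z_k$ for
$k\notin A\cup A'$, the remaining $z_k$ are independent by \eqref{zrec}. Each
has density proportional to $e^{2z}$ on a half-line $(-\infty,b_k)$, and
$e_k\ge b_k-z_k$. So each of $u,u'$ dominates a sum of $N$ independent
exponentials of mean $\frac12$. By Chebyshev's inequality,
\begin{equation}\label{usmall}
\bQ(u\wedge u'<N/4)\le8/N .
\end{equation}

\emph{Step 2: reduction to one variable.} Return to the conditioning in
\eqref{zrec}. Condition further on $e_k$ for $k\notin A\cup A'$, on $S=u+u'$,
and on the proportions $e_k/u$ for $k\in A$ and $e_k/u'$ for $k\in A'$. Only
$u$ remains random. By \eqref{zrec}, $z_k$ and $s_k$ are affine in $u$, with
slope
\[
\pm\Big(\sum_{i\in A,\,i\le k}\frac{e_i}u-\sum_{i\in A',\,i\le k}\frac{e_i}{u'}\Big)
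\in[-1,1].
\]
The slope is $0$ unless $a\le k<a+4N$, so $y_n$ does not depend on $u$. It is
$\pm1$ at the three \emph{middle levels} $a+2N-2$, $a+2N-1$ and $a+2N$. The
conditional density $\rho$ of $u$ is thus proportional to $e^{\phi(u)}$, where
\[
\phi(u)=(N-1)\log\big(u(S-u)\big),
\]
on the interval $(\alpha,\beta)\subseteq(0,S)$ on which all slacks are positive.
We extend $\rho$ continuously to the endpoints.

At each endpoint either $\rho$ vanishes, or some $s_k$ with $a\le k<a+4N$
vanishes. In the latter case $s_k\le\eps$ within distance $\eps$ of the
endpoint. By Fatou's lemma, the lower limit in the proposition is at least
$\bE_{\bQ}[\rho(\alpha)+\rho(\beta)]$.

\emph{Step 3: the density at the endpoints.} We claim that the event
$\{u\le\alpha+M,\ u\wedge u'\ge N/4\}$ has conditional probability at most
\[
\tfrac1{20}+eM\big(\rho(\alpha)+\rho(\beta)\big).
\]
If the event is possible at all, then $[\alpha,\alpha+20M]\subseteq[N/8,S-N/8]$.
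On this interval $-128/N\le\phi''\le0$. If $\phi'(\alpha)\le1/M$, then
$\rho\le e\rho(\alpha)$ on $[\alpha,\alpha+M]$, and the claim follows. Otherwise
$\phi$ is increasing on $[\alpha,\alpha+20M]$, by the choice of $N$. The mass of
$[\alpha,\alpha+M]$ is then at most $M\rho(\beta)$ if $\beta\le\alpha+20M$, and
at most $\frac1{20}$ if not. This proves the claim. By symmetry the same bound
holds for $\{u\ge\beta-M,\ u\wedge u'\ge N/4\}$.

If a slack at a middle level is at most $M$, then $u$ is within $M$ of $\alpha$
or $\beta$. So Lemma \ref{slack} and \eqref{usmall} give
\[
\frac15\le\frac8N+\frac1{10}+2eM\,\bE_{\bQ}[\rho(\alpha)+\rho(\beta)].
\]
The expectation is therefore at least $1/(60M)=1/(2400L)$. \qed

\section{Proof of Theorem \ref{main}}\label{S5}

Part (a) follows from Theorem \ref{bivariate} and Lemma \ref{criterion}(a).

For part (b), assume that $\sum L_n^{-3}<\infty$. We shall build solutions of
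finite depth whose optimal path has no near ties, so that a small change at the
boundary reaches the root. The notation of Section \ref{S4} is no longer in
force. Throughout, $r$ is a sufficiently large absolute integer constant,
$A=2^{r+1}$, and $\ell_0$ is a power of $2$ that is sufficiently large in terms
of $r$ and $(L_n)$.

\subsection{Reduction to a Finite Tree}\label{S51}

Put $Z_v=(-1)^{|v|}X_v$. Then (i) reads
\[
Z_v=\min_j(Z_{vj}+\xi_{vj})\quad(|v|\mbox{ even}),\qquad
Z_v=\max_j(Z_{vj}-\xi_{vj})\quad(|v|\mbox{ odd}).
\]
The \emph{optimal path} moves at each vertex to the child attaining the
extremum, with ties broken by the smallest label. Its \emph{margin} at a vertex
is the difference between the best and second best terms.

Divide the generations into \emph{blocks} $[n_b,n_{b+1})$ as follows. Let
$n_0=0$ and $n_{b+1}=n_b+\ell_b^2+\ell_b$. Let $\ell_{b+1}=2\ell_b$ if
$L_{n_{b+1}}\ge2\ell_b$, and $\ell_{b+1}=\ell_b$ otherwise. Then
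$\ell_b\le\ell_0L_{n_b}$. If $\ell_{b+1}=\ell_b$, then $L_n<2\ell_b$ throughout
block $b$. Hence
\begin{equation}\label{sum}
\sum_b\frac1{\ell_b}\le\frac2{\ell_0}+\sum_n\min(\ell_0^{-3},8L_n^{-3})
\longrightarrow0\qquad\mbox{as }\ell_0\to\infty .
\end{equation}

A \emph{design} of depth $N=n_{B+1}$ is a finite subtree $\DD\ni\emptyset$ of
$\VV$ whose leaves all have depth $N$, and whose other vertices have one or two
children in $\DD$. It determines values $X_v$, $|v|\le N$, in three steps.
\begin{itemize}
\item The leaves of $\DD$ receive i.i.d.\ values $Z_w$, uniform on
$[-\ell_{B+1},\ell_{B+1}]$ and independent of $(\Xi,X^*)$.
\item Let $v\in\DD$ lie in block $b\le B$. A child $vj\notin\DD$ is called a
\emph{cap}. On its subtree we put $X_{vjw}=X^*_{vjw}-(-1)^{|w|}\Lambda_b$, where
$\Lambda_b=10A\ell_b$. These values satisfy (i), and
\begin{equation}\label{cap}
\xi_{vj}-X_{vj}\ge\Lambda_b+X^*_v .
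\end{equation}
\item The remaining values on $\DD$ are computed from (i).
\end{itemize}
Then (i) holds for $|v|<N$ and (ii) holds for $n\le N$.

Every non-leaf $v\in\DD$ has a cap among its first three children, so
$X_v\le\Lambda_b+\xi_{v3}+\max_{j\le3}|X^*_{vj}|$. Applying this to the children
of $v$ in $\DD$, and using \eqref{cap} for the others, also bounds $X_v$ from
below. Thus for all $v\in\VV$ in block $b$ with $|v|\le N-2$,
\begin{equation}\label{tight}
\bP(|X_v|>2\Lambda_b+x)\le Ce^{-x/2},\qquad x\ge0 .
\end{equation}
Here $C$ is absolute, and the bound holds whatever the leaf values are.

\begin{Proposition}\label{design}
For every $B$ there is a design of depth $n_{B+1}$ such that, with probability
at least $\frac12$, the optimal path from the root stays in $\DD$ and has all
its margins greater than $2$.
\end{Proposition}

\noindent\emph{Proof of Theorem \ref{main}(b) from Proposition \ref{design} :}
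Let $\zeta_w$ be independent fair signs. Define $X^\pm$ by replacing the leaf
values $Z_w$ with $Z_w\pm\zeta_w$, and set $X_v^\pm=0$ for $|v|>N$. Then
$(\Xi,X^+)\ed(\Xi,X^-)$. Each value changes by at most $1$. So on the event of
Proposition \ref{design} the optimal path is unchanged, and
$|X^+_\emptyset-X^-_\emptyset|=2$.

By \eqref{tight}, $(\Xi,X^+,X^-)$ converges in law in the product topology along
a subsequence $B\to\infty$. Property (ii) and the equality in law pass to the
limit. For fixed $v$, \eqref{tight} shows that the closed event
$\{X^\pm_v=\min_{j\le J}(\xi_{vj}-X^\pm_{vj})\}$ has probability tending to $1$
as $J\to\infty$, uniformly in large $B$. So (i) also passes to the limit.

The limit $X^+$ is therefore an RTP, and
$\bE|X^+_v|\le2\Lambda_b+2C+1=O(L_{|v|})$. The closed event
$\{|X^+_\emptyset-X^-_\emptyset|=2\}$ still has probability at least $\frac12$.
By Lemma \ref{criterion}(b), $X^+$ is not endogenous. \qed

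\subsection{Construction of the Design}

A path that does not branch accumulates noise of order $\ell_b$ in block $b$,
and would eventually meet the caps. We prevent this by a hierarchy of
increasingly accurate clamps, and we recentre once in each block. The design is
built from the leaves upwards.

Fix a block and write $\ell=\ell_b$. For $k\ge r$ put
\[
\theta_k=\exp(2^k/100),\qquad\nu_k=e^{k^3},\qquad h_k=\ell/k^2,
\]
and let $a_r=2^r\ell$ and $a_{k+1}=a_k+8h_k$. Put $\eps=\theta_r^{-70}$, and let
$K$ be the integer with $\ell\le\theta_K<\ell^2$. For large $r$ and $\ell_0$ we
have $K>r+1$, and
\[
\theta_{k+1}=\theta_k^2,\qquad 4^k\le\nu_k^2\le\theta_k,\qquad
21\ell\le a_k\le(A-21)\ell,\qquad\nu_K^{K+1}=\ell^{o(1)} .
\]

\paragraph{Formulas.}
A \emph{formula} is a finite binary tree of min and max gates with distinct
inputs, possibly with constant shifts on some wires. Suppose that the inputs are
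i.i.d., with a law giving mass at least $\frac12$ to $[-20\ell,20\ell]$. Fact
\ref{amp} of the appendix provides a number $c\in[-20\ell,20\ell]$ and an
\emph{amplifier of order $k$}. This is a formula $U$ with at most $\nu_k/5$
inputs, such that $\bP(|U-c|>h_k)\le2\theta_k^{-100}$. We use two kinds of
formula.
\begin{itemize}
\item A \emph{reset} is $U-c$, where $U$ has order $r$.
\item A \emph{clamp of order $k$}, for $r<k\le K$, is
$\max\big(\min(W,V^+),V^-\big)$, where
\[
V^+=\max(U_1,U_2)-c+a_k,\qquad V^-=\min(U_3,U_4)-c-a_k .
\]
Here $U_1,\dots,U_4$ are copies of the amplifier of order $k$ on disjoint
inputs, and $W$ is one further input, called the \emph{main input}.
\end{itemize}

\paragraph{Modules.}
We realize each formula as a \emph{module}, that is, a subtree of depth $\ell$
rooted at an even generation. A gate becomes a vertex of the appropriate parity
with children $1$ and $2$. A shift $t$ becomes a single edge with label
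$\max(1,\lceil|t|\rceil)$, leaving a vertex whose parity gives the sign of $t$.
All other edges have label $1$. They adjust the parities and bring every input
to depth $\ell$. The main input is reached by labels $1$ only. The \emph{output}
of the module is the value $Z$ at its root.

For a vertex or cap $v$ of the module, let $\sigma_v$ be the signed sum of the
weights between the root of the module and $v$. An edge counts positively when
it leaves an even vertex. We call $Z_v+\sigma_v$ the \emph{shifted value} of
$v$. The shifted value of a vertex is the minimum or maximum of those of its
children.

For a vertex $v$ of the module, let $\bar\sigma_v$ be the sum of the intended
shifts on the way to $v$. Then $|\bar\sigma_v|\le A\ell$ and
$|\bE\sigma_v-\bar\sigma_v|=O(\nu_K)$, and $\sigma_v$ is a signed sum of at most
$(A+2)\ell$ independent exponentials. Call the module \emph{regular} if
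$|\sigma_v-\bar\sigma_v|\le\ell^{2/3}$ at all its vertices and $X^*_v\ge-\ell$
at all its non-input vertices. By Fact \ref{bern}, it is irregular with
probability at most $\exp(-\ell^{1/4})$.

In a regular module, by \eqref{cap}, the caps of even vertices have shifted
values at least $8A\ell$, and the caps of odd vertices have shifted values at
most $-8A\ell$. So once all shifted values are truncated to $[-8A\ell,8A\ell]$,
the caps can be ignored. The module then computes its formula, with an error of
at most $\ell^{2/3}$ in each input.

Call a module of order $k$ \emph{good} if it is regular and each of its
amplifiers, evaluated at the inputs $Z_w$, lies within $h_k$ of $c$. This fails
with probability at most $9\theta_k^{-100}$. A good reset has output in
$[-\ell,\ell]$. Since $\ell^{2/3}\le h_k$, a good clamp has the following two
properties:
\begin{equation}\label{good}
\begin{array}{l}
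\mbox{its output has absolute value at most $a_k+2h_k$;}\\
\mbox{its output equals the shifted main input $\widehat W$ if
$|\widehat W|\le a_k-2h_k$.}
\end{array}
\end{equation}

\paragraph{Blocks.}
From the bottom up, a block consists of a reset followed by clamps numbered
$1,\dots,\ell$. Every input of a module is the root of a copy of the next module
down. The inputs of the reset are top vertices of block $b+1$, or leaves if
$b=B$. Clamp $i$ has order $k\in(r,K)$ if
\[
i\equiv k-r\pmod{\ell4^{-k}},
\]
and it has order $K$ otherwise. These residue classes are disjoint, because
$K<\ell4^{1-K}$.

There are at most $\theta_k$ clamps of order $k$. Clamp $\ell$ has order $K$,
and at most $K$ consecutive clamps have order less than $K$. Clamp $1$ has order
$r+1$, and a clamp of order $k<K-1$ is immediately followed by one of order
$k+1$. Therefore, going down from a clamp of order $k\ge r+2$, the first clamp
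of lower order that we meet has order $k-1$. It is at most $\ell4^{1-k}$ places
away.

\subsection{Estimates within a Block}

Write $q(W)=\sup_y\bP(y\le W\le y+1)$. We assume inductively that each input $W$
of the reset satisfies, with $\ell'=\ell_{b+1}\in\{\ell,2\ell\}$,
\begin{equation}\label{ind}
\bP(|W|\le10\ell')\ge\tfrac12,\qquad\bP(|W|>A\ell')\le(\ell')^{-20},\qquad
q(W)\le2/\ell' .
\end{equation}
This holds for the leaves. The next two lemmas give the same bounds at the top
of the block, with $\ell$ in place of $\ell'$.

Follow the main inputs down from a top vertex of the block. Let $W_i$ be the
output of clamp $i$ on this path, and let $W_0$ be the output of the reset. Let
$S_i$ be the signed sum of the weights on this path in clamps $1,\dots,i$. It is
an alternating sum of $i\ell$ exponentials and is independent of $W_0$. The
shifted main input of clamp $i$ is $\widehat W_i=W_{i-1}+S_i-S_{i-1}$.

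\begin{Lemma}\label{confine}
\begin{itemize}
\item[(a)] With probability at least $1-\eps$, we have $|W_0|\le\ell$ and
$W_i=W_0+S_i$ for all $i$. In particular $\bP(|W_i|\le10\ell)\ge\frac12$.
\item[(b)] If clamp $i$ has order $k$, then
$\bP(|\widehat W_i|>a_k-5h_k)\le\theta_k^{-40}$.
\item[(c)] $\bP(|W_\ell|>A\ell)\le\ell^{-20}$, and
$\bP(|W_i|>4A\ell)\le\ell^{-19}$ for $0\le i\le\ell$.
\end{itemize}
\end{Lemma}

\pf (a) By a union bound and Fact \ref{bern}, with probability at least
$1-2\theta_r^{-99}$ all modules on the path are good and
$\max_i|S_i|\le(2^r-1)\ell$. On this event $|W_0+S_i|\le a_r\le a_k-5h_k$ for
all $k>r$, so \eqref{good} gives $W_i=W_0+S_i$. The second assertion follows
from Chebyshev's inequality. The argument for $W_i$ involves only the modules up
to $i$. By induction on $i$, it thus also justifies the choice of amplifier in
clamp $i+1$.

(b) The case $k=r+1$ was proved in (a). For $k\ge r+2$, let $i'$ be the nearest
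clamp of order $k-1$ below $i$. The clamps $i',\dots,i-1$ are all good, except
with probability at most $\sum_{k'\ge k-1}9\theta_{k'}^{-99}\le\theta_k^{-45}$.
By Fact \ref{bern}, $|S_j-S_{i'}|\le h_k$ for $i'<j\le i$, except with
probability at most $2\exp(-4^{k-2}/k^4)\le\theta_k^{-45}$. Outside these
events,
\[
|W_{i'}+S_j-S_{i'}|\le a_{k-1}+3h_{k-1}\le a_k-5h_k\qquad(i'<j\le i).
\]
The clamps in between have order at least $k$, so \eqref{good} gives
$\widehat W_i=W_{i'}+S_i-S_{i'}$.

(c) By \eqref{good}, the output of any clamp of order $K$ exceeds $A\ell$ in
absolute value with probability at most $9\theta_K^{-100}\le\ell^{-20}$. This
proves the first bound.

Suppose all inputs of a regular module lie in $[-x,x]$, where $x\le4A\ell$. For
a reset, the output is at most $x+21\ell$ in absolute value. For a clamp, it is
at most $x+\ell^{2/3}$, since it lies between $\min(\widehat W,V^+)$ and
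$\max(\widehat W,V^-)$. Now every $W_i$ is computed by at most $K+1$ layers of
modules from outputs of clamps of order $K$, or from inputs of resets. Each of
these values lies in $[-2A\ell,2A\ell]$ except with probability $\ell^{-20}$.
The number of values and modules involved is $\ell^{o(1)}$, so a union bound
gives the second bound. \qed

Call an input $w$ of a module \emph{live} if there is some value of $Z_w$ for
which, at every vertex on the way to $w$, the child leading to $w$ is within $2$
of the best child. The other inputs, the weights and the caps are held fixed in
this definition, so the event is independent of $Z_w$. Let $\lambda_i$ be the
expected number of live inputs of clamp $i$ other than the main one. Say that a
module \emph{fails} if the optimal path from its root enters one of its caps, or
has a margin of at most $2$ inside the module.

\begin{Lemma}\label{fail}
We have $\prod_i(1+\lambda_i)\le1+\eps$ and $q(W_\ell)\le2/\ell$. The failure
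probabilities of the reset and the $\ell$ clamps add up to at most
$9\nu_r^2/\ell$.
\end{Lemma}

\pf Let $w$ be an input of one of the four amplifiers in a clamp of order $k$.
Suppose that the clamp is regular, that the other three amplifiers are within
$h_k$ of $c$, and that $|\widehat W_i|\le a_k-5h_k$. If $w$ belongs to $V^+$,
then the shifted value of $V^+$ is at least $a_k-2h_k$, whatever $Z_w$ may be.
This is the reason for using two amplifiers in $V^+$. So $V^+$ loses to the main
input by at least $3h_k>2$, and $w$ is not live. The same argument applies to
$V^-$. By Lemma \ref{confine}(b), $\lambda_i\le2\nu_k\theta_k^{-40}$. Writing
$k(i)$ for the order of clamp $i$, we get
\begin{equation}\label{lam}
\sum_i\nu_{k(i)}\lambda_i\le\sum_{k>r}2\theta_k^{-38}\le\eps/2 .
\end{equation}
This gives the first assertion.

Call a module \emph{exceptional} if it is irregular or its output exceeds
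$4A\ell$ in absolute value. By Lemma \ref{confine}(c) this has probability at
most $2\ell^{-19}$. In a module that is not exceptional, the output is the
shifted value of a live input. Since $Z_w$ is independent of $\sigma_w$ and of
the event that $w$ is live,
\[
q(W_0)\le2\nu_r/\ell+2\ell^{-19},\qquad
q(W_i)\le(1+\lambda_i)q(W_{i-1})+2\ell^{-19}.
\]
Hence $q(W_i)\le3\nu_r/\ell$ for all $i$.

The optimal path from the top of the block either follows the main inputs down
to the reset, or leaves them in some clamp $i$. In the second case, either that
clamp is exceptional or $W_\ell=Z_w+\sigma_w+S_\ell-S_i$ for one of its live
non-main inputs $w$. By Fact \ref{llt},
\[
q(W_\ell)\le q(W_0+S_\ell)+\sum_i\big(\lambda_iq(W_{i-1})+2\ell^{-19}\big)
\le\frac1\ell+\frac{3\nu_r\eps}\ell+2\ell^{-18}\le\frac2\ell .
\]

Finally, suppose that a module fails but is not exceptional. Then no cap has
shifted value within $2$ of the output. So there are two live inputs whose
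shifted values differ by at most $2$: the end of the optimal path, and the end
of the optimal path from the competing child. One of them, say $w$, is not a
main input. Conditioning on everything except $Z_w$, we see that clamp $i$ fails
with probability at most $4\nu_{k(i)}\lambda_iq(W_{i-1})+2\ell^{-19}$.
Similarly, the reset fails with probability at most
$8\nu_r^2/\ell+2\ell^{-19}$. Now sum and use \eqref{lam}. \qed

\subsection{Proof of Proposition \ref{design}}

Lemma \ref{fail} concerns a fixed module, whereas the optimal path selects the
modules that it visits. It remains to bound the effect of this selection. For a
generation $n$ at which modules are rooted, define
\[
\pi_n(y)=\sum_{v\in\DD,\,|v|=n}
\bP\big(\mbox{the optimal path visits $v$ when $Z_v$ is replaced by $y$}\big).
\]
The event in this sum is independent of the subtree of $v$. All vertices of
$\DD$ in generation $n$ carry copies of the same design. If $Z$ has the law of
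their values, it follows that
\begin{gather}
\bE\,\pi_n(Z)\le1,\label{norm}\\
\bP(\mbox{the path visits a failing module rooted in generation }n)
\le\|\pi_n\|_\infty\,\bP(\mbox{failure}).\label{visit}
\end{gather}
Moreover $\pi_0\equiv1$, and summing over the inputs $w$ of one module,
\begin{equation}\label{transfer}
\pi_{n+\ell}(y)=\sum_w\bE\big[\pi_n(y+\sigma_w)\,
{\bf1}\{w\mbox{ is optimal in the module when }Z_w=y\}\big].
\end{equation}

The resets of block $b$ are rooted in generation $m_b=n_b+\ell_b^2$. Put
$H_b=\|\pi_{n_b}\|_\infty$ and $M_b=\|\pi_{m_b}\|_\infty$. For clamp $i$, the
non-main inputs contribute at most $\lambda_i\|\pi_n\|_\infty$ to
\eqref{transfer}. Iterating and using Lemma \ref{fail}, we get
$\|\pi_n\|_\infty\le(1+\eps)H_b$ at all module roots in block $b$, and
\begin{equation}\label{smooth}
\pi_{m_b}(y)\le\bE\,\pi_{n_b}(y+S_{\ell_b})+\eps H_b .
\end{equation}

Now let $b<B$ and $\ell=\ell_{b+1}$. For the reset of block $b$,
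\eqref{transfer} gives $H_{b+1}\le\nu_rM_b$. We claim that also
\begin{equation}\label{outside}
\pi_{n_{b+1}}(y)\le M_b/8\qquad\mbox{for }|y|\ge r^2\ell .
\end{equation}
Every input of an amplifier lies below a min gate and below a max gate. So in a
regular reset, an input with such a value $y$ cannot be optimal unless some
other input exceeds $r^2\ell/2$ in absolute value. By Lemma \ref{confine}(a) for
block $b+1$ and Fact \ref{bern}, a given input does so with probability at most
$\eps+2e^{-r^4/20}$. Since
\[
\nu_r^2\big(\eps+2e^{-r^4/20}\big)+\nu_r\exp(-\ell_b^{1/4})\le\tfrac18,
\]
the claim follows from \eqref{transfer}.

Put $I=\ell^{-1}\int_{|y|\le r^2\ell}\pi_{n_{b+1}}(y)\,dy$. By \eqref{smooth},
\eqref{outside} and the upper bound in Fact \ref{llt},
\[
M_{b+1}\le I+M_b/8+\eps\nu_rM_b .
\]
On the other hand, \eqref{norm}, Lemma \ref{confine}(a) and the lower bound in
Fact \ref{llt} give
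\[
1\ge\bE\,\pi_{n_{b+1}}(W_\ell)
\ge\bE\,\pi_{n_{b+1}}(W_0+S_\ell)-\eps\nu_rM_b
\ge e^{-r^4}I-\eps\nu_rM_b .
\]
Since $\eps=\exp(-0.7\cdot2^r)$, we have $\eps\nu_r(1+e^{r^4})\le\frac38$ for
large $r$. Therefore
\[
M_{b+1}\le e^{r^4}+M_b/2 .
\]
As $M_0\le1+\eps$, it follows that $M_b\le2e^{r^4}$ for all $b\le B$. Hence
$\|\pi_n\|_\infty\le4\nu_re^{r^4}$ at all module roots.

By \eqref{visit} and Lemma \ref{fail}, the optimal path visits a failing module
with probability at most $36\,\nu_r^3e^{r^4}\sum_b\ell_b^{-1}$. By \eqref{sum}
this is at most $\frac12$ for large $\ell_0$, uniformly in $B$. This proves
Proposition \ref{design}, and with it Theorem \ref{main}. \qed

\section{Final Remarks}\label{S6}

(a) The exponent $3$ has the same origin in both halves of the proof. The values
along a path fluctuate by $L$ over $L^2$ generations. If they are confined to a
range of size $L$, the path must meet a competitor about once in that time. The
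competitor falls within a unit distance with probability of order $1/L$. Near
ties thus occur at rate $L^{-3}$ per generation.

\medskip\noindent
(b) For an RTP with tight marginals, Theorem \ref{bivariate} gives
$\bE|X_\emptyset-X'_\emptyset|=O(1/n)$, uniformly over the couplings at
generation $n$. Its proof does not use the Logistic distribution. Such RTPs need
not be translates of $X^*$: the compactness argument of Section \ref{S51}, with
bounded $\Lambda_b$, produces one from any sequence of designs of increasing
depth.

\medskip\noindent
(c) The independence within generations in (ii) cannot be dropped. If $\gamma$
is bounded, non-constant and independent of $(\Xi,X^*)$, then
$X^*_v+(-1)^{|v|}\gamma$ is a tight solution of (i). Its $n$-th generation is
independent of $\GG_n$, but its root is not $\GG$-measurable.

\medskip\noindent
(d) The process in Theorem \ref{main}(b) has different laws within a generation.
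For the narrower class in which the law of $X_v$ depends only on $|v|$, part (a)
applies, but we do not claim that the condition is sharp. We have also not
treated other intensities for the Poisson process, since Section \ref{S42} uses
its exponential gaps.

\section*{Appendix}

The first fact is a crude form of the amplification of \cite{MS56,Va84}.

\begin{Fact}\label{amp}
Let $k$ be larger than an absolute constant, let $h=\ell/k^2$, and suppose that
$\bP(|W|\le20\ell)\ge\frac12$. There are $c\in[-20\ell,20\ell]$ and a formula
without shifts, with at most $e^{k^3}/5$ inputs, whose value $U$ on independent
copies of $W$ satisfies $\bP(|U-c|>h)\le2\exp(-2^k)$. Every input lies below a
min gate and below a max gate.
\end{Fact}

\pf Cover $[-20\ell,20\ell]$ by $20k^2+1$ intervals $(c-h,c+h]$ with
$|c|\le20\ell$. For one of them, the numbers $u_1=\bP(W>c-h)$ and
$u_2=\bP(W>c+h)$ differ by at least $\gamma=1/(50k^2)$. Let $a=6/\gamma$ and
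$b=\lceil3u_1^{-a}\rceil\le4\gamma^{-a}$. Take the maximum of $b$ minima, each of
$a$ inputs. It is at most $c-h$ with probability $(1-u_1^a)^b\le e^{-3}$. It
exceeds $c+h$ with probability at most $bu_2^a\le4(1-\gamma)^a\le4e^{-6}$. Both
errors are below $\frac1{20}$.

Applying $\max(\min(x_1,x_2),\min(x_3,x_4))$ to four independent copies turns an
error $\delta$ on either side into at most $4\delta^2$. After $k$ such rounds
both errors are at most $5^{-2^k}$. The number of inputs is
$4^kab=\exp(O(k^2\log k))$. \qed

\begin{Fact}\label{bern}
Let $T_j$ be the partial sums of $m$ independent variables $\pm(E_i-1)$, where
the $E_i$ are standard exponentials and the signs are fixed. Then for $x>0$,
\[
\bP\Big(\max_{j\le m}|T_j|\ge x\Big)\le2\exp\big(-\tfrac14\min(x^2/m,x)\big).
\]
\end{Fact}

\pf We have $\bE e^{\lambda(E_i-1)}\le e^{\lambda^2}$ for $|\lambda|\le\frac12$.
Apply Doob's inequality with $\lambda=\pm\min(x/(2m),\frac12)$. \qed

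\begin{Fact}\label{llt}
Fix $r\ge2$. For large even $\ell$, the density of an alternating sum of
$\ell^2$ independent standard exponentials is at most $1/\ell$ everywhere, and
at least $2e^{-r^4}/\ell$ on $[-(r^2+1)\ell,(r^2+1)\ell]$.
\end{Fact}

\pf The sum consists of $\ell^2/2$ i.i.d.\ terms with mean $0$, variance $2$ and
integrable characteristic function $1/(1+t^2)$. By the local limit theorem
\cite[Section XV.5]{Fe71}, the density of the sum divided by $\ell$ converges
uniformly to the standard normal density. \qed

\end{document}
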